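# Exponential lifetime and entanglement plateau of time crystal in transmon-modulated open Dicke model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the discrete time crystal (DTC) formed by $N$ qubits whose coupling to a lossy photon or transmon mode is switched on and off. We prove that every linearly stable period-doubled mean-field orbit yields a quantum DTC whose lifetime is at least exponential in $N$, and that such orbits exist on an open set of parameters. We then prove that the qubit–field logarithmic negativity saturates at an $N$-independent rate and stays saturated for an exponentially long time. The saturated value is obtained in closed form in the limit of weak loss, detuning and anharmonicity. Finally, we show that the positive correlation between entanglement and lifetime, seen numerically for a few qubits at fixed coupling, cannot hold across couplings. For every $N$, sufficiently strong coupling lowers the entanglement while raising the lifetime quantifier.

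## I. Introduction

Time crystals were proposed as phases that spontaneously break time-translation symmetry [1]. They are excluded in equilibrium [2], but periodically driven systems can host a discrete version [3,4], which has also been observed in a lossy cavity [5]. The basic model of a dissipative DTC is the modulated open Dicke model of Gong, Hamazaki and Ueda [6]. They asked whether its lifetime grows exponentially with $N$, and supported this expectation numerically in an effective one-mode model.

Ray, Mondal and Sen [7] replaced the photon by a transmon and simulated two to four qubits. They found that the qubit–field entanglement saturates long before the oscillations decay. They also found that its value is positively correlated with the lifetime when the detuning or anharmonicity is varied. More recently, Nguyen and Reichman [8] simulated the photonic model exactly up to $N=20$, and in a truncated Wigner approximation beyond. They found a non-monotonic dependence on $N$, and a long-lived regime whose ultimate stability they left open.

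The rigorous mean-field theorems of Carollo and Lesanovsky [9,10] apply at fixed time as $N\to\infty$. The error bound of Ref. [10] grows as $e^{Ct}/N$, and so reaches times of order $\ln N$. Exponential time scales in related models have been calculated with instantons or hidden time-reversal symmetry [11–13]. The negativity of the undriven open Dicke model has been computed from Gaussian fluctuations [14,15]. To our knowledge, neither the exponential lifetime nor the entanglement plateau of the Dicke DTC has been proved.

The paper is organised as follows. Sections II and III define the quantities of interest and the model. In Sec. IV we construct stable period-doubled orbits. In Sec. V we show that the quantum system follows any such orbit for an exponentially long time. Section VI establishes the entanglement plateau, evaluates it, and examines it as a marker of lifetime. We conclude in Sec. VII.

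## II. How are lifetime and entanglement quantified?

Let $T$ be the driving period and $j_x=\langle J_x\rangle/N$ the magnetisation.

**Lifetime:** Suppose that the mean-field magnetisation at time $nT$ approaches $(-1)^nj_*$, with $j_*\neq0$. Discard the $N$-independent transient after which it stays within $|j_*|/4$ of this sequence. The lifetime $\tau_N$ is the first subsequent time $nT$ at which the quantum magnetisation obeys $(-1)^nj_x/j_*<1/2$.

**Windowed amplitude:** Up to a constant factor, the lifetime quantifier $L_t$ of Ref. [7] is the average of $|j_x(nT)|/|j_x(0)|$ over a fixed finite window of periods. We normalise it to equal this average.

**Entanglement:** We use the logarithmic negativity $\mathcal E(\rho)=\log_2\|\rho^{T_A}\|_1$ between the qubits and the field [16].

## III. Open Dicke model with a transmon mode

We set $T=2\pi$ and consider

$$\dot\rho=-i[H,\rho]+\kappa\left(a\rho a^\dagger-\tfrac12\{a^\dagger a,\rho\}\right),$$

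$$H=\omega a^\dagger a+\frac{\chi}{2N}a^{\dagger2}a^2+\omega_0J_z+\frac{2\lambda_t}{\sqrt N}(a+a^\dagger)J_x. \tag{1}$$

Here $\omega=1-\epsilon$ is the first transition frequency of the field, and $\omega_0=1+\epsilon$. The coupling $\lambda_t$ equals $\lambda$ in the first half of each period and vanishes in the second. The anharmonicity $\eta=\chi/N$ has the extensive scaling of Ref. [7], and $\chi=0$ describes a photon. The qubits have total spin $N/2$.

The field is not truncated. Since $d\langle a^\dagger a\rangle/dt$ is bounded above by a multiple of $1+\langle a^\dagger a\rangle$, the evolution preserves the trace by the standard non-explosion criterion [17]. It is covariant under the parity $P=e^{i\pi(a^\dagger a+J_z+N/2)}$.

A point $z=(\alpha,\mathbf s)\in\mathbb C\times S^2$ labels the coherent product state $|z\rangle=|\sqrt N\alpha\rangle\otimes|\mathbf s\rangle^{\otimes N}$. The mean-field equations $\dot z=F_t(z)$ are

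$$\dot\alpha=-\left(i\omega+i\chi|\alpha|^2+\tfrac\kappa2\right)\alpha-i\lambda_ts_x,\qquad \dot{\mathbf s}=\mathbf B\times\mathbf s, \tag{2}$$

with $\mathbf B=(4\lambda_t\operatorname{Re}\alpha,0,\omega_0)$. Parity acts as $\mathsf P z=(-\alpha,-s_x,-s_y,s_z)$.

### Fluctuations around a trajectory

Let $z_t=(\alpha_t,\mathbf s_t)$ be a bounded solution of Eq. (2). Following Hepp [18], we pass to a frame that moves with it. Choose a right-handed orthonormal frame $\mathbf e_1,\mathbf e_2,\mathbf e_3=\mathbf s_t$ with $\dot{\mathbf e}_i=(\mathbf B+\nu_t\mathbf s_t)\times\mathbf e_i$, where $\nu_t$ is any bounded piecewise continuous function. Write

$$a=\sqrt N\alpha_t+c,\qquad J_3=\tfrac N2-b^\dagger b,\qquad J_1+iJ_2=\sqrt{N-b^\dagger b}\;b .$$

This change of frame is a local unitary, so it leaves $\mathcal E$ unchanged. We denote the transformed state by $\tilde\rho$ and set $\hat n=c^\dagger c+b^\dagger b$.

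The linear terms cancel by Eq. (2). The jump operator becomes $c$, and the Hamiltonian becomes $H_2+H_R$, where, with $w=e_{1x}+ie_{2x}$,

$$H_2=(\omega+2\chi|\alpha_t|^2)c^\dagger c+\tfrac\chi2(\alpha_t^2c^{\dagger2}+\text{h.c.})+\nu_tb^\dagger b+\lambda_t(c+c^\dagger)(\bar wb+wb^\dagger), \tag{3}$$

$$\begin{aligned}H_R={}&\frac{\chi}{\sqrt N}(\alpha_tc^{\dagger2}c+\text{h.c.})+\frac{\chi}{2N}c^{\dagger2}c^2\\&+\lambda_t(c+c^\dagger)\left[\left(\bar w\big(\sqrt{1-b^\dagger b/N}-1\big)b+\text{h.c.}\right)-\frac{2s_{t,x}}{\sqrt N}b^\dagger b\right].\end{aligned}$$

On the physical subspace $b^\dagger b\le N$,

$$\|H_R\psi\|\le CN^{-1/2}\|(1+\hat n)^2\psi\|. \tag{4}$$

Unless stated otherwise, constants depend on $\lambda,\kappa,\epsilon,\chi$ and $z_0$, but not on $N$ or $t$.

Dropping $H_R$ defines a two-mode Gaussian evolution. Let $R=(q_1,p_1,q_2,p_2)$ be the quadratures of $c$ and $b$. For a centred state let $\Sigma_{ij}=\langle\{R_i,R_j\}\rangle$, so that the vacuum has $\Sigma=I$. Then

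$$\tfrac{d}{dt}\langle R\rangle=A_t\langle R\rangle,\qquad\dot\Sigma=A_t\Sigma+\Sigma A_t^\top+\kappa\operatorname{diag}(1,1,0,0). \tag{5}$$

The same matrix $A_t$ is the linearisation of Eq. (2) in the coordinates

$$\xi=\left(\sqrt2\operatorname{Re}(\alpha-\alpha_t),\ \sqrt2\operatorname{Im}(\alpha-\alpha_t),\ \mathbf s\cdot\mathbf e_1/\sqrt2,\ \mathbf s\cdot\mathbf e_2/\sqrt2\right).$$

We denote its propagator by $M(t,t')$.

## IV. Stable period doubling in semiclassical limit

Let $\Psi$ be the mean-field flow over one period, followed by $\mathsf P$. A fixed point $z_*$ of $\Psi$ with $s_{*x}\ne0$ has stroboscopic magnetisation $(-1)^ns_{*x}/2$. We call it a *stable DTC orbit* if all eigenvalues of $\mathsf M=D\Psi(z_*)$ lie strictly inside the unit circle. Its *basin* is the open set of points $z_0$ with $\Psi^n(z_0)\to z_*$.

For $\lambda>1/2$, put

$$k=16\lambda^4,\qquad K=\begin{pmatrix}1&1\\1&k\end{pmatrix},$$

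and let $\Omega_\pm^2$ be the eigenvalues of $K$. The $\Omega_\pm$ are the superradiant normal-mode frequencies [19]. We call $\lambda$ *non-resonant* if $\Omega_\pm\notin\mathbb Z$ and $\Omega_+\pm\Omega_-\notin2\mathbb Z$. This excludes only isolated values. The coupling $\lambda=1$ of Refs. [6–8] is non-resonant, because $\Omega_\pm^2=(17\pm\sqrt{229})/2$ and $(\Omega_+\pm\Omega_-)^2=17\pm2\sqrt{15}$ are irrational.

**Theorem 1.** *For each non-resonant $\lambda>1/2$ there is $\delta>0$ such that a stable DTC orbit exists whenever $0<\kappa<\delta$, $|\epsilon|<\delta$ and $|\chi|<\delta$.*

*Proof.* First take $\kappa=\epsilon=\chi=0$, and let $\mu=1/(4\lambda^2)$. The point

$$\alpha=-\lambda\sqrt{1-\mu^2},\qquad\mathbf s=(\sqrt{1-\mu^2},0,-\mu)$$

is stationary during the first half-period. The second half-period acts as $\mathsf P$, so this point is fixed by $\Psi$.

During the first half-period we can use a static frame, with $w=\mu$ and $\nu=1/\mu$. After the local rescaling $q=(q_1,\sqrt\mu\,q_2)$, $p=(p_1,p_2/\sqrt\mu)$, Eq. (3) becomes

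$$H_2=\tfrac12p^\top p+\tfrac12q^\top Kq+\text{const}. \tag{6}$$

The eigenvalues of $\mathsf M$ are therefore $e^{-i\pi\Omega_\pm}$ and their conjugates. By non-resonance they are distinct and differ from 1. The implicit function theorem continues the fixed point smoothly to small $(\kappa,\epsilon,\chi)$, and the simple eigenvalues and their eigenvectors continue smoothly too.

We locate these eigenvalues by a Krein-signature argument (cf. Ref. [20]). Write $\mathsf M=SM(T,0)$, where the parity matrix $S$ changes only the sign of $c$ and the phase of $b$. Let $\ell\mathsf M=\Lambda\ell$, with $\Lambda$ continuing $e^{-i\pi\Omega}$ for $\Omega=\Omega_+$ or $\Omega_-$. Define

$$d(t)=\ell M(t,0)^{-1}R=u_tc+v_tc^\dagger+(\text{terms in }b,b^\dagger).$$

The Hamiltonian part of $A_t$ preserves commutators. The damping contributes $\kappa u_t/2$ to $\dot u_t$ and $\kappa v_t/2$ to $\dot v_t$. Hence $\frac d{dt}[d,d^\dagger]=\kappa(|u_t|^2-|v_t|^2)$. Since $d(T)=\Lambda^{-1}\ell SR$, we obtain the exact identity

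$$(|\Lambda|^{-2}-1)\,[d(0),d(0)^\dagger]=\kappa\int_0^T(|u_t|^2-|v_t|^2)\,dt. \tag{7}$$

At $\kappa=\epsilon=\chi=0$ we can take $d(0)$ to be a normal-mode annihilation operator of Eq. (6). Then $[d,d^\dagger]=1$, and throughout the period

$$|u_t|^2-|v_t|^2=o^2,\qquad|u_t|^2+|v_t|^2=\tfrac12o^2(\Omega+\Omega^{-1}). \tag{8}$$

Here $o$ is the first component of the corresponding unit eigenvector of $K$. It is nonzero because $K_{12}\neq0$. By continuity, both the commutator and the integral in Eq. (7) are positive for small parameters. Thus $\kappa>0$ implies $|\Lambda|<1$. ∎

The next two theorems apply to any stable DTC orbit, whether or not the parameters are small.

## V. Exponential lifetime of DTC

**Theorem 2.** *Let $\kappa>0$, let $z_0$ lie in the basin of a stable DTC orbit, and let $\rho(0)=|z_0\rangle\langle z_0|$. There are constants $r>0$, $C$ and $C_m$ such that, for all sufficiently large $N$, all integers $m\ge1$ and all $0\le t\le e^{rN}$,*

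$$\operatorname{Tr}\tilde\rho(t)(1+\hat n)^m\le C_m,\qquad\left|j_x(t)-\tfrac12s_{t,x}\right|\le CN^{-1/2}. \tag{9}$$

*In particular, $\tau_N\ge e^{rN}$.*

Our tool is the Husimi function $\langle z|\rho(t)|z\rangle$. It is a probability density with respect to $\frac N\pi d^2\alpha\,\frac{N+1}{4\pi}d^2\mathbf s$, and we write $\mathbb E_t$ and $\mathbb P_t$ for its expectation and probability. Appendix A derives the exact equation

$$\frac d{dt}\mathbb E_tf=\mathbb E_t(\partial_t+\mathcal G)f,\qquad\mathcal G=F_t\cdot\nabla+\frac1N\mathcal D, \tag{10}$$

for smooth $f$ that are constant outside a compact set. The operator $\mathcal D$ is of second order, annihilates constants, and has smooth $N$-independent coefficients. The same appendix shows that every moment $\mathbb E_t|\alpha|^{2m}$ is bounded uniformly in $N$ and $t$.

For a classical diffusion, one would now apply an exponential Lyapunov function and stop the process when it exits a neighbourhood of the orbit [21]. Here the diffusion matrix is indefinite, as it is in the closed Dicke model [22], so there is no process to stop. We instead use a test function that levels off exponentially. This requires only the positivity of the Husimi function.

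*Proof. Step 1: a local Lyapunov function.* The matrices $D\Psi(\Psi^nz_0)$ converge to $\mathsf M$, which is a strict contraction in a suitable norm. Hence $\Psi^nz_0\to z_*$ exponentially, and for some $\gamma>0$,

$$\|M(t,t')\|\le Ce^{-\gamma(t-t')}\qquad(t\ge t'\ge0). \tag{11}$$

Define $G_t=\int_t^\infty M(t',t)^\top M(t',t)\,dt'$. It satisfies $\dot G+A^\top G+GA=-I$. By Eq. (11) and the boundedness of $A_t$, it lies between two positive multiples of $I$.

Set $V=\xi^\top G_t\xi$ in a coordinate ball of fixed small radius around $z_t$, and $V=\infty$ outside it. In the ball, $V$ is uniformly comparable to

$$\Delta=|\alpha-\alpha_t|^2+\tfrac14|\mathbf s-\mathbf s_t|^2,$$

and $(\partial_t+F_t\cdot\nabla)V=-|\xi|^2+O(|\xi|^3)$. Also, $\mathcal Df(V)=f'(V)\,\mathcal DV+f''(V)\,\Gamma$, where $\mathcal DV$ is bounded and $\Gamma$ is quadratic in $\nabla V$, so that $|\Gamma|\le CV$.

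We can therefore fix $V_0,\beta,D>0$ such that $\{V\le3V_0\}$ lies inside the ball and, on this set,

$$(\partial_t+\mathcal G)f(V)\le f'(V)\left(-2\beta V+\frac DN\right)+\frac{DV}N|f''(V)| \tag{12}$$

wherever $f'\ge0$.

*Step 2: the escape probability.* Choose $0<\theta\le\beta/D$ so small that $\theta\min(V,3V_0)\le\Delta/2$ everywhere. Let $\zeta$ be a smooth function with values in $[0,1]$, equal to 1 on $[0,2V_0]$ and to 0 on $[3V_0,\infty)$. Put

$$g(y)=\operatorname{sech}[\theta N(y-V_0)],\qquad f(V)=\theta N\int_0^V\zeta(y)g(y)\,dy.$$

Since $|g'|\le\theta Ng$, Eq. (12) gives

$$(\partial_t+\mathcal G)f\le\theta\zeta g\,(D-\beta NV)+\theta DV|\zeta'|\,g.$$

The first term is positive only when $NV<D/\beta$, and there $g\le2e^{1-\theta NV_0}$. The second is nonzero only when $2V_0\le V\le3V_0$, and there $g\le2e^{-\theta NV_0}$. For $V\ge3V_0$, the function $f$ is constant. Thus, on the whole phase space,

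$$(\partial_t+\mathcal G)f\le Ce^{-\theta NV_0}. \tag{13}$$

The initial Husimi function is

$$e^{-N|\alpha-\alpha_0|^2}\left(1-\tfrac14|\mathbf s-\mathbf s_0|^2\right)^N\le e^{-N\Delta},$$

so direct integration gives $\mathbb E_0e^{N\Delta/2}\le8$. Since $f\le2e^{\theta N(\min(V,3V_0)-V_0)}$, it follows that $\mathbb E_0f\le16e^{-\theta NV_0}$.

Finally, $f\ge0$ everywhere, and $f\ge1/2$ on $\{V\ge V_0\}$ once $\theta NV_0\ge1$. Integrating Eq. (13) in time yields

$$\mathbb P_t(V\ge V_0)\le C(1+t)e^{-2rN},\qquad r=\theta V_0/2. \tag{14}$$

*Step 3: moments.* Let $f_m=\zeta(V)(NV)^m$. For $V\le2V_0$, Eq. (12) gives

$$(\partial_t+\mathcal G)f_m\le-2\beta m(NV)^m+Dm^2(NV)^{m-1}\le-\beta f_m+C_m.$$

Elsewhere, $(\partial_t+\mathcal G+\beta)f_m\le C_mN^m$. Hence

$$\frac d{dt}\mathbb E_tf_m\le-\beta\,\mathbb E_tf_m+C_m+C_mN^m\,\mathbb P_t(V\ge V_0).$$

The initial value is bounded, so Eq. (14) shows that $\mathbb E_tf_m$ is bounded for $t\le e^{rN}$.

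The region $V\ge V_0$ contributes at most $N^m(\mathbb E_t\Delta^{2m})^{1/2}\,\mathbb P_t(V\ge V_0)^{1/2}$ to $\mathbb E_t(N\Delta)^m$. This is also bounded, by Eq. (14) and the uniform field moments. Therefore $\mathbb E_t(N\Delta)^m\le C_m$.

In the moving frame, the radial Husimi distributions of Fock states and Dicke states are gamma and beta distributions. Their moments give

$$\mathbb E_t\big(N|\alpha-\alpha_t|^2\big)^m=\Big\langle\prod_{i=1}^m(c^\dagger c+i)\Big\rangle,\qquad\mathbb E_t\Big(\tfrac14|\mathbf s-\mathbf s_t|^2\Big)^m=\Big\langle\prod_{i=1}^m\frac{b^\dagger b+i}{N+1+i}\Big\rangle.$$

This proves the first bound in Eq. (9). The second follows from

$$\left|\langle J_x\rangle-\tfrac N2s_{t,x}\right|\le\langle b^\dagger b\rangle+\sqrt{N\langle b^\dagger b\rangle}.\qquad∎$$

The proof of Eq. (9) uses only the boundedness of the trajectory and Eq. (11). It thus also covers the asymmetric and period-sextupled orbits of Ref. [6] wherever they are linearly stable.

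## VI. Entanglement plateau and its relation to lifetime

### A. Early and lasting saturation

Along a stable DTC orbit, one period of Eq. (5) followed by parity is an affine map $\Sigma\mapsto\mathsf M\Sigma\mathsf M^\top+Y$. It has a unique fixed point $\Sigma_*$. Let $\tilde\nu$ be the smaller symplectic eigenvalue of $\Sigma_*$ after the reflection $p_2\to-p_2$. The Gaussian state with covariance $\Sigma_*$ has logarithmic negativity [16]

$$\mathcal E_*=\max(0,-\log_2\tilde\nu).$$

This number is determined by $4\times4$ matrices and does not depend on $N$.

**Theorem 3.** *Under the hypotheses of Theorem 2, there is $\gamma'>0$ such that, for all sufficiently large $N$,*

$$|\mathcal E(\rho(nT))-\mathcal E_*|\le C\left(e^{-\gamma'n}+N^{-1/3}\right)\qquad(0\le nT\le e^{rN}). \tag{15}$$

*The same bound holds for $\rho_p=p\rho+(1-p)P\rho P$, uniformly in $p\in[0,1]$.*

*Proof.* Let $\rho_G(t)$ be the Gaussian evolution of the vacuum along $z_t$. Closeness to $\rho_G$ in trace norm would not suffice, since negativity is not continuous in that norm in infinite dimension. Appendix B uses Eq. (9) to prove the stronger estimate

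$$\sum_{\mathbf m,\mathbf n}\big|\langle\mathbf m|\tilde\rho(t)-\rho_G(t)|\mathbf n\rangle\big|\le CN^{-1/3}\qquad(t\le e^{rN}) \tag{16}$$

in the two-mode Fock basis. This entrywise norm dominates the trace norm and is invariant under partial transposition. The partial transpose of any state has trace norm at least 1, so $|\mathcal E(\rho)-\mathcal E(\rho_G)|\le CN^{-1/3}$.

Up to local phase rotations, the stroboscopic covariance of $\rho_G$ obeys $\Sigma_{n+1}=\mathsf M_n\Sigma_n\mathsf M_n^\top+Y_n$. Near $z_*$, the coefficients are smooth functions of $\Psi^nz_0$, so they converge exponentially to $\mathsf M$ and $Y$. Hence $\Sigma_n\to\Sigma_*$ exponentially. Symplectic eigenvalues are locally Lipschitz on positive definite matrices, and Eq. (15) follows.

For the mixture, first take $n$ beyond the transient. Let $\Pi$ project onto the eigenvalues of $J_x$ with the sign of $s_{nT,x}$. Equation (9) implies $\langle(J_x-Ns_{nT,x}/2)^{2m}\rangle\le C_mN^m$. By Markov's inequality,

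$$\|\rho-\Pi\rho\Pi\|_1\le2\sqrt{1-\operatorname{Tr}\rho\Pi}\le C_mN^{-m/2}.$$

Partial transposition enlarges the trace norm by at most $(N+1)^2$, the number of spin blocks.

The operators $\Pi\rho\Pi$ and $P\Pi\rho\Pi P$ have orthogonal spin supports, and this persists when the field is transposed. Their partial transposes have equal trace norms because $P$ is a local unitary. Taking $m=6$ gives $\|\rho_p^{T_A}\|_1=\|\rho^{T_A}\|_1+O(1/N)$.

For the finitely many transient values of $n$, convexity of the trace norm gives $0\le\mathcal E(\rho_p)\le\mathcal E(\rho)\le C$. These are covered by enlarging $C$. ∎

The state $\rho_p$ also solves Eq. (1), and its magnetisation is $(2p-1)j_x$. Mixing the two phases of the oscillation can thus erase the signal without moving the plateau.

### B. Value of the plateau

**Theorem 4.** *For the orbits of Theorem 1, as $(\kappa,\epsilon,\chi)\to0$ with $\kappa>0$,*

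$$\mathcal E_*\to\mathcal E_0(\lambda)=-\tfrac12\log_2\left(1-\tfrac x4\right),$$

*where $x$ is the positive root of*

$$(k-1)x^2+(k^2-3k+8)x=15,\qquad k=16\lambda^4. \tag{17}$$

*The function $\mathcal E_0$ is positive and strictly decreasing. It tends to $\frac12\log_2\frac83$ as $\lambda\downarrow\frac12$, and decays as $\lambda^{-8}$ at large $\lambda$.*

*Proof.* Let $d,d'$ be any two of the operators constructed in Theorem 1 or their adjoints. Denote their multipliers by $\Lambda,\Lambda'$ and their field coefficients by $(u,v)$, $(u',v')$. Equation (5) gives $\frac d{dt}\langle\{d,d'\}\rangle=\kappa(uv'+vu')$. In the state with covariance $\Sigma_*$, therefore,

$$\left(\frac1{\Lambda\Lambda'}-1\right)\langle\{d(0),d'(0)\}\rangle=\kappa\int_0^T(uv'+vu')\,dt.$$

Unless $d'=d^\dagger$, non-resonance keeps $\Lambda\Lambda'$ away from 1, and the correlation vanishes in the limit. For $d'=d^\dagger$, we divide by Eq. (7) and use Eq. (8) to get $\langle\{d,d^\dagger\}\rangle\to(\Omega+\Omega^{-1})/2$.

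In the variables of Eq. (6), the limiting covariance thus has blocks

$$\Sigma_{qq}=\tfrac12(I+K^{-1}),\qquad\Sigma_{pp}=\tfrac12(I+K),\qquad\Sigma_{qp}=0.$$

After partial transposition, the squared symplectic eigenvalues are one quarter of the eigenvalues of $(I+K^{-1})\sigma_z(I+K)\sigma_z$. This matrix has trace $k(k+5)/(k-1)$ and determinant $(2k+1)^2/(k-1)$. Writing an eigenvalue as $4-x$ turns its characteristic equation into Eq. (17), which has exactly one positive root.

The left side of Eq. (17) increases with $x>0$, and its $k$-derivative is $x(x+2k-3)$. This derivative is positive for $k\ge3/2$. For $1<k<3/2$, the left side at $x=1$ is $k^2-2k+7<15$, so the root exceeds 1 and the derivative is again positive. Hence $x$ decreases with $k$. Finally, $x\to5/2$ as $k\downarrow1$, and $x\sim15/k^2$ as $k\to\infty$. ∎

At $\lambda=1$ we find $x=(\sqrt{1321}-36)/5$, so $\mathcal E_0\approx0.0126$ ebits. At larger couplings, Theorems 1–4 give DTCs with arbitrarily small plateaux and lifetimes exponential in $N$.

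### C. Reversal of the correlation for a few qubits

We now fix $N$, which may be as small as we like. We use the initial state $|\Rightarrow\rangle\otimes|0\rangle$ of Ref. [7], with all spins along $+x$ and the field in vacuum. For this state $L_t\le1$.

**Theorem 5.** *(a) With $h_N=\sum_{l=1}^N1/l$, every state satisfies*

$$2|j_x|\le1-\frac{2\,(2^{\mathcal E/2}-1)^2}{Nh_N}. \tag{18}$$

*(b) Let $\epsilon=\chi=0$, $\kappa>0$ and $\lambda\ge1$. Starting from $|\Rightarrow\rangle\otimes|0\rangle$,*

$$\left|j_x(nT)-\tfrac12(-1)^n\right|+\mathcal E(\rho(nT))\le Cn\lambda^{-1/3}, \tag{19}$$

*where $C$ depends only on $N$ and $\kappa$.*

*Proof.* For (a), we may assume $j_x\ge0$. Let $p_l$ be the probability that $J_x=N/2-l$. In this spin basis, the blocks of $\rho$ obey $\|\rho_{ll'}\|_1\le\sqrt{p_lp_{l'}}$. The triangle and Cauchy–Schwarz inequalities give

$$2^{\mathcal E/2}\le\sum_{l=0}^N\sqrt{p_l}\le1+\Big(h_N\sum_llp_l\Big)^{1/2}.$$

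Substituting $\sum_llp_l=N(1-2j_x)/2$ proves Eq. (18). Part (b) is proved in Appendix C. ∎

Consider any parameter set whose entanglement is at least $E>0$ throughout the observation window, as is reported for the plateaux of Ref. [7]. By (a), its $L_t$ is strictly below 1. By (b), a resonant photonic system with the same $N$, $\kappa$ and initial state has $L_t\to1$ and $\mathcal E\to0$ on that window as $\lambda\to\infty$.

Every such parameter set therefore has a period-doubling counterpart with *smaller* entanglement and *larger* $L_t$. This is compatible with the correlation observed in Ref. [7] at fixed $\lambda=1$, but it rules out extending that correlation to all couplings.

## VII. Conclusion

We have shown that linear stability of a mean-field orbit guarantees a quantum lifetime of at least $e^{rN}$, for both photon and transmon fields. This proves the lower-bound half of the scaling anticipated in Ref. [6]. Under the same hypothesis, the early saturation of entanglement seen in Ref. [7] holds at large $N$ and persists for an exponentially long time. The plateau measures the fluctuations around a single orbit. It is insensitive to mixing between the two phases of the oscillation, and it is not a universal marker of lifetime.

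Several points remain open. We have not optimised $r$ or proved a matching upper bound on the lifetime. Theorems 2 and 3 are asymptotic, so they allow the non-monotonicity at moderate $N$ found in Ref. [8]. We have also not shown that the neighbourhood in Theorem 1 reaches $\kappa=0.05$, or that $|\Rightarrow\rangle\otimes|0\rangle$ lies in the basin. Both are questions about the classical equation (2) alone, and Refs. [6–8] provide numerical evidence on them.

## Appendix A: Derivation of the Husimi equation

Let $\Pi_z=|z\rangle\langle z|$, and let $\hat{\mathbf x}_i$ be the fixed Cartesian axes. Define the complex tangent vector fields

$$Z_i=(\hat{\mathbf x}_i-s_i\mathbf s+i\,\hat{\mathbf x}_i\times\mathbf s)\cdot\nabla_{\mathbf s}.$$

The explicit form of the coherent states and the Pauli algebra give

$$a\Pi_z=\sqrt N\alpha\,\Pi_z,\qquad a^\dagger\Pi_z=\sqrt N\left(\bar\alpha+\tfrac1N\partial_\alpha\right)\Pi_z,\qquad J_i\Pi_z=\tfrac12(Ns_i+Z_i)\Pi_z.$$

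Right multiplication follows by taking adjoints. For $Q=\operatorname{Tr}\rho\Pi_z$, Eq. (1) becomes

$$\begin{aligned}\partial_tQ={}&\kappa\left(1+\tfrac12\alpha\partial_\alpha+\tfrac12\bar\alpha\partial_{\bar\alpha}+\tfrac1N\partial_\alpha\partial_{\bar\alpha}\right)Q\\&+\Big[i(\omega+\chi|\alpha|^2)\alpha\partial_\alpha+\tfrac{i\chi}{2N}\alpha^2\partial_\alpha^2+\tfrac{i\omega_0}2Z_z\\&\qquad+i\lambda_t\big((\alpha+\bar\alpha)Z_x+s_x\partial_\alpha+\tfrac1NZ_x\partial_\alpha\big)+\text{c.c.}\Big]Q.\end{aligned}$$

We integrate by parts, using $\operatorname{div}Z_i=-2s_i$. All terms without derivatives cancel, and we obtain Eq. (10) with

$$\mathcal D=\kappa\partial_\alpha\partial_{\bar\alpha}+\left[\tfrac{i\chi}2(\alpha^2\partial_\alpha^2+4\alpha\partial_\alpha)+i\lambda_t(Z_x-2s_x)\partial_\alpha+\text{c.c.}\right].$$

On functions of $|\alpha|^2$, the terms containing $\chi$ cancel against their conjugates. For $U=(1+|\alpha|^2)^m$, the leading term of $\mathcal GU$ is $-m\kappa|\alpha|^{2m}$. Hence $\mathcal GU\le-\kappa U/2+C_m$, uniformly in $N\ge1$.

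To justify using the unbounded $U$, apply Eq. (10) to $\vartheta(U)$, where $\vartheta$ is smooth, concave and eventually constant, with $0\le\vartheta'\le1$. The extra term $\kappa\vartheta''|\partial_\alpha U|^2/N$ is non-positive. Letting $\vartheta'\uparrow1$ shows that $\mathbb E_tU$ is finite and obeys the integrated form of $\frac d{dt}\mathbb E_tU\le-\frac\kappa2\mathbb E_tU+C_m$. This gives the uniform field moments.

## Appendix B: Accuracy of the Gaussian approximation

Let $\Phi(t,t_0)$ be the Gaussian channel generated by $H_2$ and the loss. Equations (4) and (9) give

$$\|H_R\tilde\rho\|_1\le\|H_R\tilde\rho^{1/2}\|_2\le CN^{-1/2}.$$

Duhamel's formula and trace-norm contractivity then imply

$$\|\tilde\rho(t)-\Phi(t,t_0)\tilde\rho(t_0)\|_1\le C(t-t_0)N^{-1/2}. \tag{B1}$$

Next we show that $\Phi$ forgets its input. Let $W_X(\mathbf h)=\operatorname{Tr}Xe^{i\mathbf h\cdot R}$. The channel replaces $W_X(\mathbf h)$ by $W_X(M(t,t_0)^\top\mathbf h)$ times a Gaussian factor of modulus at most 1. A state with bounded $\langle\hat n\rangle$ has $|W(\mathbf h)-1|\le C|\mathbf h|$. By Eq. (11), the covariance of $\rho_G$ is uniformly bounded, and so is each of its moments. For $X=\Phi(t,t_0)[\tilde\rho(t_0)-\rho_G(t_0)]$, it follows that

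$$|W_X(\mathbf h)|\le C|\mathbf h|e^{-\gamma(t-t_0)}.$$

The inversion formula is

$$\langle\mathbf m|X|\mathbf n\rangle=(2\pi)^{-2}\int W_X(\mathbf h)\,\langle\mathbf m|e^{-i\mathbf h\cdot R}|\mathbf n\rangle\,d^4h.$$

Multiplying the characteristic function of an operator by a component of $\mathbf h$ corresponds to commuting the operator with a quadrature. Plancherel's identity, applied to $|\mathbf n\rangle\langle\mathbf m|$ with up to four commutators, gives

$$\big\|(1+|\mathbf h|^2)^2\langle\mathbf m|e^{-i\mathbf h\cdot R}|\mathbf n\rangle\big\|_{L^2}\le C(1+|\mathbf m|+|\mathbf n|)^2.$$

Since $|\mathbf h|(1+|\mathbf h|^2)^{-2}\in L^2(\mathbb R^4)$, the Cauchy–Schwarz inequality yields

$$|\langle\mathbf m|X|\mathbf n\rangle|\le C(1+|\mathbf m|+|\mathbf n|)^2e^{-\gamma(t-t_0)}. \tag{B2}$$

Choose $t_0=\max(0,\,t-\gamma^{-1}\ln N)$, noting that $X=0$ if $t_0=0$. By Eqs. (B1) and (B2), the entries with $|\mathbf m|,|\mathbf n|\le L$ contribute at most $CL^6N^{-1/2}\ln N$ to Eq. (16).

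For the remaining entries, use $|\rho_{\mathbf m\mathbf n}|\le\sqrt{\rho_{\mathbf m\mathbf m}\rho_{\mathbf n\mathbf n}}$ and the moment bounds of both states. Their total is at most $C_jL^{-j}$ for every $j$. Taking $L=N^{1/40}$ and $j=14$ proves Eq. (16).

## Appendix C: Strong-coupling estimate

Here constants may depend on $N$ and $\kappa$, but not on $\lambda$ or $n$.

Consider a first half-period that starts in a coherent state with $\mathbf s=\hat{\mathbf x}$ and $\alpha=\lambda\beta$, where $|\beta|\le2/\kappa$. Let $\beta$ evolve by $\dot\beta=-(i+\kappa/2)\beta-i$, which preserves this bound. After displacing the field by $\sqrt N\lambda\beta$, the jump operator is $c$ and the Hamiltonian is

$$H'=c^\dagger c+J_z+\left[4\lambda^2y+\frac{2\lambda}{\sqrt N}(c+c^\dagger)\right]\left(J_x-\frac N2\right).$$

Here $y=\operatorname{Re}\beta$ has a bounded derivative and satisfies

$$\ddot y+\kappa\dot y+(1+\kappa^2/4)y=-1. \tag{C1}$$

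The derivative $\dot y$ is a damped sinusoid of unit frequency, so $y$ has at most two monotone pieces in a half-period. The set $\{|y|\le\delta\}$ therefore consists of at most two intervals. On such an interval, of length $l\le\pi$, integrate Eq. (C1) against a fixed smooth bump rescaled to the interval. Moving the derivatives onto the bump gives $l\le C\delta/l$, so $l\le C\sqrt\delta$.

Let $\psi_0$ and $\psi_1$ be the vacuum of $c$ tensored with the states $J_x=N/2$ and $J_x=N/2-1$. Choose phases so that $J_z\psi_0=\frac{\sqrt N}2\psi_1$. Define

$$\psi=\psi_0+\varphi\psi_1,\qquad\varphi=\begin{cases}\sqrt N/(8\lambda^2y),&|y|>\delta,\\0,&|y|\le\delta.\end{cases}$$

The dissipator annihilates $|\psi\rangle\langle\psi|$. Where $|y|>\delta$,

$$i\dot\psi-H'\psi=i\dot\varphi\,\psi_1-\varphi\left(J_z-\frac{2\lambda}{\sqrt N}c^\dagger\right)\psi_1,$$

which has norm at most $C(\lambda^{-2}\delta^{-2}+\lambda^{-1}\delta^{-1})$. Where $|y|\le\delta$, the residual has norm $\sqrt N/2$. The jumps of $\varphi$, of which there are at most four, and its endpoint values are each $O(\lambda^{-2}\delta^{-1})$.

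Take $\delta=\lambda^{-2/3}$. Duhamel's formula and contractivity show that the state at the end of the half-period is within $C\lambda^{-1/3}$ of $|\psi_0\rangle\langle\psi_0|$ in trace norm.

The second half-period maps this coherent product state exactly to another one, with $\mathbf s=-\hat{\mathbf x}$ and $\alpha\to-e^{-\kappa\pi/2}\alpha$. By parity the argument repeats, and by contractivity the errors add. Thus $\rho(nT)$ is within $Cn\lambda^{-1/3}$ of a product state with $j_x=(-1)^n/2$. Partial transposition enlarges this error by at most $(N+1)^2$, and Eq. (19) follows.
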